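\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Pin}{P_\infty}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bu}{\mathbf{u}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{\bf Explicit punctured Reed-Muller codes\\ at the Singleton bound and list decoding capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

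\begin{document}
\maketitle

\begin{abstract}
The Reed-Muller (RM) code of $n$-variate polynomials of degree at most $d$ has dimension $K=\binom{n+d}{d}$. We show that for all $n\ge3$ and all $d$, it can be punctured in deterministic polynomial time to a subcode of codimension at most $d^2=O(K^{2/3})$ in a generalized Reed-Solomon code. The length $N\ge K+d^2$ is arbitrary, and any field of size at least $3dN$ suffices. For every rate $R$, this gives explicit punctured RM codes of relative distance $1-R-o(1)$. Over prime fields, the recent decoders for Reed-Solomon codes then list decode them in polynomial time from a $1-R-\eps$ fraction of errors. Both bounds are optimal. This answers questions of Guruswami, Jin and Xing and of Kopparty, Kumar and Sha.

We give two further trade-offs. Relative distance $1-R-\eps$ is attained over fields whose size is constant when $d$ is fixed, and $O(d^2)$ when $n\ge3$ is fixed. Over fields of size $2^{\poly(N)}$, every RM code, including the bivariate one, has an explicit puncturing that is exactly MDS and is efficiently list decodable up to capacity.

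The main tool is a polynomial time construction of rational curves of nearly the least possible degree that lie on no hypersurface of degree $d$.
\end{abstract}

\section{Introduction}

The Reed-Muller code $\RM_q(n,d)$ consists of the evaluations on $\F_q^n$ of all $n$-variate polynomials of total degree at most $d$. We assume $d<q$, so that its dimension is $K=\binom{n+d}{d}$. For $n=1$ it is a Reed-Solomon code, and its rate $R$ and relative distance $\delta$ meet the Singleton bound. With more variables the trade-off deteriorates quickly: for fixed $n$ and large $d$ one has $R\approx(1-\delta)^n/n!$.

This loss is caused by the evaluation set. If we {\em puncture} the code to a random set of points over a large enough field, then $R+\delta$ is again close to $1$. But a random set comes with neither a certificate of its distance nor a decoder. Explicit puncturings, also known as dense hitting sets for low-degree polynomials, have therefore been studied at length \cite{KS01,DS11,B12,GX14,BP20}. Guruswami, Jin and Xing \cite{GJX15} constructed puncturings of relative distance $1-\eps$ and rate $\Omega(\eps/d!)$ that are efficiently list decodable from a $1-\sqrt\eps$ fraction of errors. They posed the problem of efficiently decoding a puncturing of rate about $\eps$ beyond this radius.

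At rate $R$, the best one can hope for is that both the relative distance and the list decoding radius approach $1-R$. We achieve this for every $R$, $n$ and $d$.

\begin{theorem}\label{thm:main}
Fix $0<\eps<1/2$. Let $n,d\ge1$ and $K=\binom{n+d}{d}$. Let $N$ be large enough in terms of $\eps$, and suppose that $R:=K/N\le1-2\eps$. In each of the following cases there is an explicit puncturing of $\RM_q(n,d)$ of length $N$ and dimension $K$ with the stated properties.
\begin{enumerate}
\item[{\rm (i)}] For $n\ge3$ and any $q\ge3dN$, the code has minimum distance at least $N-K+1-d^2$. If $q$ is prime, it can be efficiently list decoded from a $1-R-\eps$ fraction of errors.
\item[{\rm (ii)}] For $n\ge3$ and $q=p^2$, where $p\ge d(240\mu/\eps)^{\mu}$ is prime and $\mu=\min\{n,d\}$, the code has relative distance at least $1-R-\eps$. It can be efficiently list decoded from a $1-\sqrt{R+2\eps}$ fraction of errors.
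\item[{\rm (iii)}] For any $n$ and a suitable $q\le2^{\poly(N)}$, the code has minimum distance exactly $N-K+1$. It can be efficiently list decoded from a $1-R-\eps$ fraction of errors.
\end{enumerate}
The list size is $N^{O_\eps(1)}$ in {\rm (i)} and {\rm (iii)}, and at most $1/\eps$ in {\rm (ii)}.
\end{theorem}

All constructions and decoders are deterministic. They run in time $\poly(N,q)$ in (i) and (ii), and $\poly(N)$ in (iii). The exponents do not depend on $n$ or $d$; for the decoders they may depend on $\eps$. For $n\ge3$ we have $d^2\le(6K)^{2/3}$, so the relative distance in (i) is $1-R-O(N^{-1/3})$, uniformly in $n$ and $d$.

Besides \cite{GJX15}, the closest earlier work is that of Kopparty, Kumar and Sha \cite{KKS25}. For constant $n$, they gave explicit puncturings with $R^{1/n}+\delta^{1/n}\approx1$, together with unique decoders. They asked for explicit codes of constant rate and constant relative distance when $n$ and $d$ are both large. They also asked for explicit, efficiently decodable codes with $R+\delta=1-o(1)$, which were unknown even for $n=2$. Part (i) answers both questions for $n\ge3$ over fields of polynomial size, and part (iii) covers $n=2$ over large fields.

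For $n=1$, efficient list decoding up to capacity over prime fields is a recent theorem of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ26} and Jeronimo \cite{Jer26}. We use it as a black box. Our contribution is to reduce the multivariate problem to the univariate one with essentially no loss of rate.

Our results do have limitations in field size. The field in (ii) has size independent of $n$ for fixed $d$, and size $O(d^2)$ for fixed $n$ and $\eps$. It is nevertheless larger than the $O(d^2/\eps^2)$ of \cite{GJX15}, and there we decode only to the Johnson radius. For $n=2$ we do not know how to approach the Singleton bound over fields of polynomial size.

\smallskip
\noindent{\bf Approach in brief.}
Substituting univariate polynomials of degree $D$ for the variables maps the RM code into a Reed-Solomon code of dimension $dD+1$. The substitution must be injective, so $dD+1\ge K$. In \cite{B12,GJX15}, injectivity is ensured by a Sidon sequence, which gives distinct monomials distinct degrees. This is the source of the factor $d!$. We give up distinct degrees and ask only for linear independence. In geometric terms, we want a rational curve of degree about $K/d$ that lies on no hypersurface of degree $d$.

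For $n\ge3$, a {\em general} rational curve has this property. This is the maximal rank theorem of Hirschowitz \cite{Hir81} and Ballico and Ellia \cite{BE85,BE87}; see \cite{Lar17} for arbitrary genus. We need to find one such curve over a finite field. We follow Hirschowitz's ``Horace method'', which moves part of the curve into a hyperplane or a quadric. By allowing a slack of $d^2$, we obtain an elementary version of the induction that holds in every characteristic. Each of its steps is a search over one parameter, checked by a rank computation. This proves (i).

For (ii), we transfer the curve to a function field with many rational places, descend to a small constant field at the price of a small kernel, and then remove the kernel. For (iii), we choose the evaluation points so that the code is a deformation of a Reed-Solomon code, and we lift the decoder along the deformation.

\smallskip
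\noindent{\bf Organization.}
Section 2 fixes notation and records the bounds that we aim to meet. The rational curves are built in Section 3. Section 4 transfers them to function fields, and Section 5 contains the tools for reducing the field size. The three puncturings are given in Section 6, and their decoders in Section 7.

\section{Limits on punctured Reed-Muller codes}

For a multiset $\mT=\{\bu_1,\dots,\bu_N\}$ of points of $\F_q^n$, put
\[\RM_q(n,d)|_{\mT}=\{(F(\bu_1),\dots,F(\bu_N)):\ F\in\F_q[x_1,\dots,x_n],\ \deg F\le d\}.\]
We allow repeated points, as in \cite{GJX15}, but in parts (i) and (iii) of Theorem \ref{thm:main} the points will be distinct. A code is {\em $(\rho,L)$-list decodable} if every Hamming ball of relative radius $\rho$ contains at most $L$ codewords. The following is standard.

\begin{prop}
A $q$-ary $[N,K]$ linear code has minimum distance at most $N-K+1$. If it is $(1-K/N+\eps,L)$-list decodable with $0<\eps\le K/N$, then $L\ge q^{\eps N-1}$.
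\end{prop}
\begin{proof}
At least $q^{K-s}$ codewords vanish on the first $s$ positions. Take $s=K-1$ and $s=\lceil K-\eps N\rceil$, respectively.
\end{proof}

It is convenient to homogenize. Let $V_{n,d}$ be the space of forms of degree $d$ in $x_0,\dots,x_n$, over the field in use, and let $K(n,d)=\binom{n+d}{d}$ be its dimension. Setting $x_0=1$ identifies $V_{n,d}$ with the message space of $\RM_q(n,d)$. For $n\ge3$ we have
\begin{equation}\label{eq:Kbig}
K(n,d)\ge\max\{d^3/6,\ d^2+2\}.
\end{equation}

\begin{defn}
For a tuple $f=(f_0,\dots,f_n)$ of polynomials or algebraic functions, let $I_d(f)$ and $\rk_d(f)$ be the kernel and the rank of the linear map $F\mapsto F(f)$ on $V_{n,d}$. We call $f$ {\em $d$-injective} if $I_d(f)=0$.
\end{defn}

\section{Rational curves of nearly maximal rank}\label{sec:curves}

Let $\kk$ be a finite field, and let $\Pi_m$ be the space of polynomials of degree at most $m$ in $\kk[t]$.

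\begin{defn}
A {\em curve of degree $D$ in $\PP^n$} is a tuple $\phi\in\Pi_D^{n+1}$. The bound $D$ is part of the data and need not be attained. The {\em leading vector} of $\phi$ is its coefficient of $t^D$, and its {\em reversal} is $t^D\phi(1/t)$. We call $\phi$ {\em $d$-surjective} if $\rk_d(\phi)=dD+1$.
\end{defn}

This section proves the following theorem. Only part (ii) is used later, but its proof needs part (i).

\begin{theorem}\label{thm:curves}
There is an absolute constant $c_0$ with the following property. Let $n\ge3$, $d\ge1$, $K=K(n,d)$ and $|\kk|\ge K^{c_0}$. With $\poly(K)$ field operations, one can deterministically construct
\begin{enumerate}
\item[{\rm (i)}] a $d$-surjective curve in $\PP^n$ of any given degree $D\ge0$ with $dD+1\le K-\binom d2$;
\item[{\rm (ii)}] a $d$-injective curve in $\PP^n$ of some degree $D$ with $dD+1\le K+d^2$.
\end{enumerate}
\end{theorem}

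\subsection{Gluing curves}

Consider some matrices over $\kk[\lambda]$, with $c$ columns in total and entries of degree at most $e$. Call a nonzero value of $\lambda$ {\em general} if each matrix attains its rank over $\kk(\lambda)$ at that value. This rank is at least the rank at any other value, including $0$. Taking a largest nonzero minor of each matrix shows that at most $ce$ nonzero values fail to be general. So we can find a general value by trying $ce+1$ of them and maximizing the sum of the ranks.

In the proof of Theorem \ref{thm:curves}, all degrees and matrix sizes are $\poly(K)$. Each field element that we choose has to avoid $\poly(K)$ bad values and is found by trial. In particular, a point where a given nonzero polynomial does not vanish is found one coordinate at a time. We take $c_0$ large enough for all these choices. In the lemmas below, ``compute'' means deterministically and with polynomially many operations, over such a field.

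Let $G$ be a form of degree $\gamma<d$, which will be clear from context. For a subspace $W\subseteq V_{n,d}$ and a curve $\phi$ of degree $b$ with $G(\phi)\ne0$, put
\[W[\phi]=\{F\in W:\ F(\phi)\in G(\phi)\,\Pi_{(d-\gamma)b}\}.\]
A form in $W[\phi]$ vanishes at $\phi(\tau)$ whenever $G$ does. The space $W[\phi]$ is isomorphic to the kernel of
\begin{equation}\label{eq:trace}
W\oplus\Pi_{(d-\gamma)b}\longrightarrow\Pi_{db},\qquad (F,h)\longmapsto F(\phi)-h\,G(\phi).
\end{equation}
Neither $I_d(\phi)$ nor $W[\phi]$ changes under reversal or under a shift $t\mapsto t+\tau$.

The first lemma replaces a union of two curves by a single curve.

\begin{lemma}\label{lem:glue}
Let $\phi,\psi$ be nonzero curves in $\PP^n$ of degrees $b\ge1$ and $a\ge0$, and let $W\subseteq V_{n,d}$ be a subspace.
\begin{enumerate}
\item[{\rm (i)}] If $\phi(0)=\psi(0)$, one can compute a curve $\chi$ of degree $a+b$, with the same leading vector as $\phi$, such that
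\begin{equation}\label{eq:glue}
\dim(W\cap I_d(\chi))\le\dim(W\cap I_d(\phi)\cap I_d(\psi)).
\end{equation}
\item[{\rm (ii)}] If $\phi(0)=\psi(0)$ and $G(\phi(0))\ne0$, one can compute a curve $\chi$ of degree $a+b$, with the same leading vector as $\phi$, such that $G(\chi)\ne0$ and $\dim W[\chi]\le\dim(W[\phi]\cap W[\psi])$.
\item[{\rm (iii)}] In any case, one can compute a curve $\chi$ of degree $a+b+1$ satisfying \eqref{eq:glue}.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\lambda=ts$. The ring $\kk[t,s]$ is a free $\kk[\lambda]$-module with basis $1,t,t^2,\dots,s,s^2,\dots$. Let $\Lambda_e$ be the submodule with basis $1,t,\dots,t^{eb},s,\dots,s^{ea}$, so that $\Lambda_e\Lambda_{e'}\subseteq\Lambda_{e+e'}$. For (i) and (ii), define
\[\Phi(t,s)=\phi(t)+\psi(s)-\phi(0)\in\Lambda_1^{n+1},\qquad \chi_c(t)=t^a\,\Phi(t,c/t)\quad(c\in\kk^*).\]
The curve $\chi_c$ has degree $a+b$ and the same leading vector as $\phi$. For $F\in V_{n,e}$, we have $F(\Phi)\in\Lambda_e$, and it specializes as follows.
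\begin{itemize}
\item For $c\neq0$, the map $h\mapsto t^{ea}h(t,c/t)$ is an isomorphism from $\Lambda_e/(\lambda-c)\Lambda_e$ to $\Pi_{e(a+b)}$. It sends $F(\Phi)$ to $F(\chi_c)$.
\item The map $h\mapsto(h(t,0),h(0,t))$ embeds $\Lambda_e/\lambda\Lambda_e$ in $\Pi_{eb}\oplus\Pi_{ea}$. It sends $F(\Phi)$ to $(F(\phi),F(\psi))$.
\end{itemize}

(i) The map $F\mapsto F(\Phi)$ on $W$ is given by a matrix over $\kk[\lambda]$. Its kernel is $W\cap I_d(\phi)\cap I_d(\psi)$ at $\lambda=0$, and $W\cap I_d(\chi_c)$ at $\lambda=c$. Take $\chi=\chi_c$ with $c$ general.

(ii) Consider the matrix of $(F,h)\mapsto F(\Phi)-hG(\Phi)$, where $F\in W$ and $h\in\Lambda_{d-\gamma}$. If $(F,h)$ is in the kernel at $\lambda=0$, then $F\in W[\phi]\cap W[\psi]$. Moreover $F$ determines $h$ modulo $\lambda$, because $G(\phi)$ and $G(\psi)$ are nonzero. Take $c$ general for this matrix and for the column $G(\Phi)$. Then $G(\chi_c)\ne0$, and the kernel at $\lambda=c$ is isomorphic to $W[\chi_c]$.

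(iii) After shifting, we may assume $\phi(0),\psi(0)\ne0$. Apply (i) to the line $\phi(0)+t\psi(0)$, the curve $\phi$ and the subspace $W\cap I_d(\psi)$. The resulting curve has degree $b+1$ and leading vector $\psi(0)$. Now apply (i) to its reversal, the curve $\psi$ and the subspace $W$.
\end{proof}

The next lemma is the Horace step. It combines a curve that is good in degree $d-\gamma$ with a curve that meets the hypersurface $G=0$ in a good set of points.

\begin{lemma}\label{lem:horace}
Suppose that $G\,V_{n,d-\gamma}\subseteq W\subseteq V_{n,d}$. Let $\phi',\phi''$ be curves of degree $b$ with $\phi'\ne0$, $\phi''(0)\ne0$ and $G(\phi'')\ne0$. One can compute a curve $\phi$ of degree $b$ with $\phi(0)=\phi''(0)$ and
\[\dim(W\cap I_d(\phi))\le\dim W[\phi'']-\rk_{d-\gamma}(\phi').\]
\end{lemma}
\begin{proof}
Shifts and invertible linear changes of coordinates preserve $\rk_{d-\gamma}(\phi')$, so we may assume $\phi'(0)=\phi''(0)$. Let $\phi=(1-\lambda)\phi'+\lambda\phi''$ with $\lambda$ general. Comparison with $\lambda=0$ gives $\rk_{d-\gamma}(\phi)\ge\rk_{d-\gamma}(\phi')$. Comparison with $\lambda=1$ gives $G(\phi)\ne0$ and, by \eqref{eq:trace}, $\dim W[\phi]\le\dim W[\phi'']$.

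The map $F\mapsto F(\phi)$ on $W[\phi]$ has kernel $W\cap I_d(\phi)$. Its rank is at least $\rk_{d-\gamma}(\phi)$, since $W[\phi]$ contains $G\,V_{n,d-\gamma}$.
\end{proof}

\subsection{Adding a curve in a hyperplane}

\begin{lemma}\label{lem:hyp}
Let $d\ge2$. Let $\phi'$ be a nonzero curve of degree $b\ge1$ in $\PP^n$, and let $\psi'$ be a $d$-surjective curve of degree $a\ge0$ in $\PP^{n-1}$. One can compute a curve $\chi$ of degree $a+b$ in $\PP^n$ with
\[\rk_d(\chi)\ge\rk_{d-1}(\phi')+\min\{da+b,\ K(n-1,d)\}.\]
\end{lemma}
\begin{proof}
Take $G=x_n$, $\psi=(\psi',0)$ and $W=I_d(\psi)=x_nV_{n,d-1}\oplus I_d(\psi')$. By surjectivity, $\psi(0)\ne0$ and $\dim I_d(\psi')=K(n-1,d)-da-1$.

Choose $v_1,\dots,v_{b-1}\in\kk^n$ in turn. If some nonzero form in $I_d(\psi')$ vanishes at all earlier points, choose the next point so that this form does not vanish there. Otherwise choose it arbitrarily. Fix distinct $t_0=0,t_1,\dots,t_{b-1}\in\kk$. By interpolation, there is a curve $\phi''$ of degree $b$ whose last coordinate is $\prod_{i=0}^{b-1}(t-t_i)$, with $\phi''(0)=\psi(0)$ and $\phi''(t_i)=(v_i,0)$ for $i\ge1$. Every form in $W[\phi'']$ vanishes at all the points $(v_i,0)$. Hence
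\[\dim W[\phi'']\le\dim W-\min\{b-1,\ \dim I_d(\psi')\}=K(n,d)-\min\{da+b,\ K(n-1,d)\}.\]
Let $\phi$ be given by Lemma \ref{lem:horace}, and apply Lemma \ref{lem:glue}(i) to $\phi$, $\psi$ and the whole space $V_{n,d}$.
\end{proof}

\subsection{Adding a curve in a quadric}

For $n=3$ we use the quadric $G=x_0x_3-x_1x_2$ in place of a plane. Put $\sigma(u,w)=(1,u,w,uw)$, and write $\bar F(u,w)=F(\sigma(u,w))$ for $F\in V_{3,d}$. The map $F\mapsto\bar F$ is onto the polynomials of degree at most $d$ in each variable. Its kernel is $G\,V_{3,d-2}$, since
\begin{equation}\label{eq:quad}
K(3,d)-K(3,d-2)=(d+1)^2.
\end{equation}
Let $e_0=(1,0,0,0)$, and define curves $\psi_a$ of degree $a$ by
\[\psi_0=e_0,\qquad\psi_1=\sigma(t,0),\qquad\psi_a=\sigma(t,t^{a-1})\quad(a\ge2).\]
They satisfy $G(\psi_a)=0$ and $\psi_a(0)=e_0$. They are $d$-surjective for $a\le d+2$. This is clear for $a\le1$, and otherwise the numbers $i+j(a-1)$ with $0\le i,j\le d$ cover $\{0,\dots,da\}$.

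\begin{lemma}\label{lem:quad}
Let $d\ge3$ and $0\le a\le d+2$, and let $\phi'$ be a nonzero curve of degree $b\ge1$ in $\PP^3$.
\begin{enumerate}
\item[{\rm (i)}] If $da+2b\le d^2+d+1$, one can compute a curve $\chi$ of degree $a+b$ with $\rk_d(\chi)\ge\rk_{d-2}(\phi')+da+2b$.
\item[{\rm (ii)}] If $da+2b\ge(d+1)^2$ and $\phi'$ is $(d-2)$-injective, one can compute a $d$-injective curve of degree $a+b+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=I_d(\psi_a)$. Its image $\bar W$ under $F\mapsto\bar F$ has dimension $\omega=(d+1)^2-da-1$. We build curves $\theta^{(j)}$ of degree $j=1,2,\dots$, each with leading vector $e_0$ and with $G(\theta^{(j)})\ne0$. The spaces $U_j=W[\theta^{(j)}]$ contain $G\,V_{3,d-2}$, and they will satisfy
\begin{equation}\label{eq:inv}
\omega-(2j-1)\le\dim\bar U_j\le\max\{0,\ \omega-(2j-1)\}.
\end{equation}
The lower bound is automatic. Indeed, $G$ and all forms in $W$ vanish at $e_0$. So $F(\theta^{(j)})\in\Pi_{dj-1}$ for $F\in W$, and $G(\theta^{(j)})\Pi_{(d-2)j}$ is a subspace of $\Pi_{dj-1}$ of codimension $2j-1$.

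Start with $\theta^{(1)}=\sigma(u,w)+te_0$, where $uw\ne0$ and, if $\omega>0$, some element of $\bar W$ is nonzero at $(u,w)$. Then $G(\theta^{(1)})=uwt$, and \eqref{eq:inv} holds.

\smallskip
\noindent{\em The inductive step.}
Write $\theta=\theta^{(j)}=(\theta_0,\dots,\theta_3)$. Since $G(\theta)\neq0$, we have $(\theta_1,\theta_3)\ne(0,0)$. Choose $w_0\ne0$ such that $\theta_3\ne w_0\theta_1$ and, if $\bar U_j\ne0$, such that $\bar F_1(\,\cdot\,,w_0)\ne0$ for some $F_1\in U_j$. We call $j$ {\em terminal}, and stop, if the substitution $w=w_0$ is injective on $\bar U_j$. We also stop if $j=b$.

Otherwise there is $F_2\in U_j$ with $\bar F_2\ne0$ and $\bar F_2(\,\cdot\,,w_0)=0$. The rational function
\[r(t)=\frac{\theta_3-w_0\theta_1}{\theta_2-w_0\theta_0}\]
is nonconstant, because its numerator is nonzero of degree less than $j$ and its denominator has degree exactly $j$. So we can choose $\tau\in\kk$ such that the denominator is nonzero at $\tau$, the point $y=\theta(\tau)$ has $G(y)\ne0$, and $u=r(\tau)$ has $\bar F_2(u,\,\cdot\,)\ne0$. As $G(y)\ne0$, the function
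\[u'(w)=\frac{wy_1-y_3}{wy_0-y_2}\]
is also nonconstant. Choose $w\ne w_0$ with $wy_0\ne y_2$, $\bar F_2(u,w)\ne0$ and $\bar F_1(u'(w),w_0)\ne0$. Put $z'=\sigma(u'(w),w_0)$ and $z=\sigma(u,w)$. Comparing coordinates gives
\[y=\alpha z'+\beta z,\qquad\text{where}\quad\alpha=\frac{wy_0-y_2}{w-w_0},\qquad\beta=\frac{y_2-w_0y_0}{w-w_0}\ne0.\]

Consider the line $\ell(t)=y+tz'$, and let $F\in W[\ell]$. Since $\ell(-\alpha)=\beta z$, we have $F(z)=0$. Since $G(\ell)$ has degree at most $1$, the coefficient of $t^d$ in $F(\ell)$ vanishes, that is, $F(z')=0$. These two conditions are independent on $U_j$, because $F_1(z')\ne0$, $F_2(z')=0$ and $F_2(z)\ne0$. Lemma \ref{lem:glue}(ii), applied to $\theta(t+\tau)$ and $\ell$, therefore gives $\theta^{(j+1)}$ with $\dim U_{j+1}\le\dim U_j-2$. This preserves \eqref{eq:inv}.

\smallskip
\noindent{\em Proof of {\rm (i)}.}
For $j<b$, \eqref{eq:inv} gives $\dim\bar U_j\ge\omega-2b+3\ge d+2$, so $j$ is not terminal. Thus we reach $j=b$, and
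\[\dim U_b=\dim W-(2b-1)=K(3,d)-da-2b.\]
Let $\phi''$ be the reversal of $\theta^{(b)}$, so that $\phi''(0)=e_0$. Let $\phi$ be given by Lemma \ref{lem:horace}, and apply Lemma \ref{lem:glue}(i) to $\phi$, $\psi_a$ and $V_{3,d}$.

\smallskip
\noindent{\em Proof of {\rm (ii)}.}
Now $\omega\le2b-1$, so by \eqref{eq:inv} some $j\le b$ is terminal. Let $\xi=\sigma(t,w_0)$ be the corresponding line, and put $W'=W\cap I_d(\xi)$. Being terminal means that $W'[\theta^{(j)}]=G\,V_{3,d-2}$.

Multiply $\theta^{(j)}$ by $(t-\tau)^{b-j}$, where $G(\theta^{(j)}(\tau))\ne0$, to obtain a curve of degree $b$. This leaves $W'[\,\cdot\,]$ unchanged: the new factor is coprime to $G(\theta^{(j)})$, and the quotient $F/G$ is multiplied by a polynomial of degree exactly $(d-2)(b-j)$. Let $\phi''$ be the reversal of the new curve. Lemma \ref{lem:horace}, applied to $W'$, gives $\phi$ with $\phi(0)=e_0$ and
\[I_d(\xi)\cap I_d(\psi_a)\cap I_d(\phi)=0.\]
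Lemma \ref{lem:glue}(i) gives $\chi$ of degree $a+b$ with $I_d(\xi)\cap I_d(\chi)=0$. Finally, apply Lemma \ref{lem:glue}(iii) to $\chi$, $\xi$ and $V_{3,d}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curves}}

We use the identity $K(n,d)=K(n,d-1)+K(n-1,d)$ and the following facts:
\begin{align}
\binom{d+1}2\le\frac{K(n,d-1)-1}{d-1}&\le\frac{K(n-1,d)}2&&(n\ge4,\ d\ge2),\label{eq:n4}\\
\frac{K(3,d-2)-1}{d-2}&=\frac{d^2+2d+3}6&&(d\ge3).\label{eq:n3}
\end{align}
It is enough to check the lower bound in \eqref{eq:n4} for $n=4$, where it follows from $(d+2)(d+3)>12(d-1)$. The upper bound follows from $K(n,d-1)=\frac dnK(n-1,d)$. Both parts of the theorem are proved by induction on $n+d$.

\smallskip
\noindent{\em Part {\rm (i)}.}
Let $A(n,d)\ge1$ be the largest admissible $D$. Then
\begin{equation}\label{eq:A}
K(n,d)-\binom{d+1}2\le dA(n,d)\le K(n,d)-\binom d2-1.
\end{equation}
For $D=0$, take a nonzero constant. For $d=1$, take $(1,t,\dots,t^D,0,\dots,0)$. For $(n,d)=(3,2)$ we have $D\le4$, and we take $\psi_D$. Now let $D\ge1$.

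Suppose $n=3$ and $d\ge3$. Put $b=\min\{D,A(3,d-2)\}$ and $a=D-b$. If $a=0$, then $2b\le d^2+d+1$ by \eqref{eq:n3}. If $a>0$, then \eqref{eq:quad} and \eqref{eq:A} give
\[da+2b=dD-(d-2)b\le(d+1)^2-\binom d2-1+\binom{d-1}2=d^2+d+1.\]
In particular $a\le d+2$. Apply Lemma \ref{lem:quad}(i) to a $(d-2)$-surjective curve of degree $b$. The resulting rank is at least $(d-2)b+1+da+2b=dD+1$.

Suppose $n\ge4$ and $d\ge2$. Put $b=\min\{D,A(n,d-1)\}$ and $a=D-b$. If $a=0$, then $b\le K(n-1,d)$ by \eqref{eq:n4}. If $a>0$, then \eqref{eq:n4} and \eqref{eq:A} give
\[da+b=dD-(d-1)b\le K(n-1,d)-1,\qquad b\ge\binom{d+1}2-\frac d2\ge\binom d2.\]
In both cases $a\le A(n-1,d)$ and $da+b\le K(n-1,d)$. Apply Lemma \ref{lem:hyp} to the two surjective curves given by induction. The resulting rank is at least $(d-1)b+1+da+b=dD+1$.

\smallskip
\noindent{\em Part {\rm (ii)}.}
For $d=1$, take $(1,t,\dots,t^n)$. For $(n,d)=(3,2)$, take
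\begin{equation}\label{eq:quintic}
(1,\ t,\ t^3+t^4,\ t^5).
\end{equation}
The ten products of two coordinates span the same space as $1,t,\dots,t^6$, $t^8+2t^7$, $t^9+t^8$, $t^{10}$, so they are independent.

Suppose $n=3$ and $d\ge3$. Let $\phi'$ be the $(d-2)$-injective curve given by induction, and let $b$ be its degree. By \eqref{eq:n3}, $2\le2b\le(d^2+2d+3)/3+2(d-2)\le(d+1)^2$. So $a=\lceil((d+1)^2-2b)/d\rceil$ lies between $0$ and $d+2$. Lemma \ref{lem:quad}(ii) gives a $d$-injective curve of degree $D=a+b+2$, and
\[dD+1=\big((d-2)b+1\big)+(da+2b)+2d\le K+(d-2)^2+3d-1\le K+d^2.\]

Suppose $n\ge4$ and $d\ge2$. Let $\phi'$ be the $(d-1)$-injective curve given by induction, and let $b$ be its degree. Then $K(n,d-1)\le(d-1)b+1\le K(n,d-1)+(d-1)^2$. By \eqref{eq:n4} and \eqref{eq:Kbig},
\[\binom{d+1}2\le b\le\frac{K(n-1,d)}2+d-1\le K(n-1,d).\]
Put $a=\lceil(K(n-1,d)-b)/d\rceil\ge0$. Then $da+1\le K(n-1,d)-b+d\le K(n-1,d)-\binom d2$, so part (i) supplies a $d$-surjective curve of degree $a$ in $\PP^{n-1}$. Lemma \ref{lem:hyp} gives a curve of degree $D=a+b$ and rank $K(n,d-1)+K(n-1,d)=K$. Moreover,
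\[dD+1=\big((d-1)b+1\big)+(da+b)\le K+(d-1)^2+d-1\le K+d^2.\]

A call with parameters $(n,d)$ makes either one call with $(3,d-2)$, or one call each with $(n,d-1)$ and $(n-1,d)$. By induction there are at most $2K-1$ calls in all. Each uses $\poly(K)$ operations. \qed

\section{Function fields and algebraic geometry codes}\label{sec:FF}

We refer to \cite{Sti93,TV91} for background. Let $E/\F_q$ be a function field of genus $g$ with a rational place $\Pin$. The space $\mL(m\Pin)$ consists of the functions that have a pole of order at most $m$ at $\Pin$ and no other pole. By the Riemann-Roch theorem, every integer $m\ge2g$ is the pole order of such a function. For a set $\mP$ of $N>m$ other rational places, evaluation on $\mP$ is injective on $\mL(m\Pin)$. Its image $C(\mP,m\Pin)$ has minimum distance at least $N-m$.

We need a function field of suitable genus for every length $N$, so we use modular curves.

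\begin{lemma}\label{lem:modular}
For every prime $p\ge5$ and every $N$, there is a function field over $\F_{p^2}$ with at least $2N$ rational places and genus $g\le30N/p$. Its rational places, Riemann-Roch spaces and local expansions can be computed in time polynomial in $p$, $N$ and the degrees involved.
\end{lemma}
\begin{proof}
For a prime $\ell\ne p$, the curve $X_0(\ell)$ has genus at most $(\ell+1)/12$ and at least $(p-1)(\ell+1)/12$ points over $\F_{p^2}$ \cite{TVZ82}. The stated computations take polynomial time, starting from the modular equation; see \cite[Part 4]{TV91} and \cite{Hes02}. Put $x=\lceil24N/(p-1)\rceil$. By Bertrand's postulate there is a prime $\ell\ne p$ with $x<\ell\le4x$. Then there are at least $2N$ rational places, and $g\le8N/(p-1)+5/12$. As $g$ is an integer, it follows that $g\le14N/(p-1)\le30N/p$.
\end{proof}

An injective curve can be moved to any function field at an additive cost of $2g$ in the degree. We enlarge $c_0$, if necessary, to allow one more general choice.

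\begin{lemma}\label{lem:transfer}
Let $\phi$ be the $d$-injective curve of degree $D$ from Theorem \ref{thm:curves}(ii), over an extension $\kk$ of $\F_q$. One can compute a $d$-injective tuple of $n+1$ elements of $\kk\otimes\mL((D+2g)\Pin)$.
\end{lemma}
\begin{proof}
Write $\phi=\sum_{i=0}^Dv_it^i$ with $v_i\in\kk^{n+1}$. Let $z$ be a local parameter at $\Pin$, and choose $h_i\in\mL((2g+i)\Pin)$ with $h_i=z^{-2g-i}(1+O(z))$. Put $f_\lambda=\sum_iv_i\lambda^ih_i$. It suffices to show that $F\mapsto F(f_\lambda)$ is injective over $\kk(\lambda)$, for then a general value of $\lambda$ works.

If it is not, there is $F_\lambda\in\kk[\lambda]\otimes V_{n,d}$ with $F_\lambda(z^{2g}f_\lambda)=0$. After dividing by a power of $\lambda$, we may assume $F_0\ne0$. Substitute $\lambda=tz$. Since $z^{2g}f_{tz}=\phi(t)+O(z)$, we obtain an identity in $\kk[[z]][t]$ which reads $F_0(\phi)=0$ at $z=0$. This is a contradiction.
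\end{proof}

\section{Descent to small fields}\label{sec:descent}

The first lemma returns from an extension field to $\F_q$ while keeping most of the rank.

\begin{lemma}\label{lem:descent}
Let $M(y)$ be a matrix whose entries are polynomials over $\F_q$ of degree at most $e$ in $y=(y_1,\dots,y_s)$. Suppose we are given $y^*\in\F_{q^m}^s$ such that $M(y^*)$ has rank $\rho$. With $q^m$ rank computations, one can find $y\in\F_q^s$ such that $M(y)$ has rank at least $(1-e/q)\rho$.
\end{lemma}
\begin{proof}
Write $y^*=\sum_{i=1}^m\beta_iy^{(i)}$ with $\beta_i\in\F_{q^m}$ and $y^{(i)}\in\F_q^s$. Let $M'$ be a $\rho\times\rho$ submatrix that is nonsingular at $y^*$. Then $Q(z)=\det M'(\sum_iz_iy^{(i)})$ is a nonzero polynomial of degree at most $e\rho$ in $m$ variables.

If this submatrix has corank $c$ at some $z\in\F_q^m$, then constant row operations make $c$ of its rows vanish at $z$. So $Q$ has multiplicity at least $c$ at $z$. The multiplicities of a nonzero polynomial $Q$ at the points of $\F_q^m$ sum to at most $q^{m-1}\deg Q$ \cite{DKSS13}. Hence some $z$ has corank at most $e\rho/q$, and we try them all.
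\end{proof}

We always apply this with the smallest extension of a required size $\poly(K)$, so that $q^m\le q\cdot\poly(K)$. The next lemma removes a small kernel by giving up a few variables.

\begin{lemma}\label{lem:project}
Let $\F_q$ have characteristic greater than $d$. Let $f$ be a tuple of $n+j+1$ elements of a function field over $\F_q$, and let $u=\dim I_d(f)$. If $j\ge4d\,u^{1/d}$, then one can find $n+1$ linear combinations of the entries of $f$, with coefficients in $\F_q$, that form a $d$-injective tuple. Given $I_d(f)$, this takes time $\poly(q,K(n+j,d))$.
\end{lemma}
\begin{proof}
If $u=0$, we simply delete $j$ entries. If $u>0$, we show how to shorten the tuple by one while lowering $u$ by at least $u^{1-1/d}/4$. By concavity this lowers $u^{1/d}$ by at least $1/(4d)$, so the lemma follows by iteration.

Let $\kk$ be an extension of $\F_q$ with more than $u+1$ elements, and put $U=\kk\otimes I_d(f)$. For a vector $v$, let $\partial_v=\sum_iv_i\partial_i$, where $\partial_i=\partial/\partial x_i$, regarded as a map on $U$. We increase its rank greedily, as in \cite{BJP18}. Starting from $v=0$, we change one coordinate of $v$ to a general value for as long as this raises the rank. At the end, let $\partial_v$ have rank $\rho$, image $Y$ and kernel $U'$.

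We claim that $\partial_iU'\subseteq Y$ for all $i$. Suppose instead that $F\in U'$ and $\partial_iF\notin Y$. Take $F_1,\dots,F_\rho\in U$ whose images under $\partial_v$ span $Y$. The vectors $(\partial_v+\lambda\partial_i)F_l$, together with $\lambda^{-1}(\partial_v+\lambda\partial_i)F=\partial_iF$, are independent at $\lambda=0$ and hence over $\kk(\lambda)$. So the rank could still be raised, a contradiction.

Fix a monomial order. Write the $u-\rho$ leading monomials of $U'$ as sorted $d$-tuples of indices. If $x_i$ divides the leading monomial $X$ of $F$, then $X/x_i$ is the leading monomial of $\partial_iF$, since the characteristic exceeds $d$. So deleting any one of the $d$ positions maps our set of tuples into the set of $\rho$ leading monomials of $Y$. The Loomis-Whitney inequality \cite{LW49} states that the $(d-1)$-th power of the size of a set of $d$-tuples is at most the product of the sizes of these $d$ projections. Thus, if $\rho<u/2$, then $\rho^d\ge(u/2)^{d-1}$. In either case $\rho\ge u^{1-1/d}/2$.

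By Lemma \ref{lem:descent} with $e=1$, we find a vector $v\neq0$ over $\F_q$ such that $\partial_v$ has rank at least $u^{1-1/d}/4$ on $I_d(f)$. Let $l_0,\dots,l_{n+j-1}$ be a basis of the linear forms vanishing at $v$, and replace $f$ by $(l_0(f),\dots,l_{n+j-1}(f))$. The new kernel is isomorphic to the space of those $F\in I_d(f)$ that are polynomials in the $l_i$. All such $F$ satisfy $\partial_vF=0$.
\end{proof}

\section{Constructions of punctured Reed-Muller codes}\label{sec:RM}

From now on $K=K(n,d)$. The first two constructions use the same observation. If $f=(f_0,\dots,f_n)$ is a tuple of functions and $f_0(P)\ne0$, put
\[\bu_P=\big(f_1(P)/f_0(P),\dots,f_n(P)/f_0(P)\big).\]
Then for every $F\in V_{n,d}$,
\begin{equation}\label{eq:scale}
F(1,\bu_P)=f_0(P)^{-d}\cdot F(f)(P).
\end{equation}

\subsection{Construction I}

A generalized Reed-Solomon code is a Reed-Solomon code with each coordinate multiplied by a fixed nonzero scalar.

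\begin{cor}\label{cor:I}
Let $n\ge3$, $N\ge K+d^2$ and $q\ge3dN$. In time $\poly(q)$ one can construct a set $\mT_1$ of $N$ distinct points of $\F_q^n$ such that $\RM_q(n,d)|_{\mT_1}$ has dimension $K$ and lies in a generalized Reed-Solomon code of dimension at most $K+d^2$. In particular, its minimum distance is at least $N-K+1-d^2$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:curves}(ii) over an extension of $\F_q$. The matrix of $F\mapsto F(\phi)$ has entries of degree $d$ in the coefficients of $\phi$, and $dK/q<1$. So Lemma \ref{lem:descent} gives a $d$-injective curve $f$ over $\F_q$, of degree $D$, with $c:=dD+1-K\le d^2$. Injectivity implies $f_0\ne0$.

Let $B$ be the set of non-roots of $f_0$ in $\F_q$. By \eqref{eq:Kbig} we have $D\le K$ and $c\le K$, so $|B|-c\ge q-2K\ge N$. By \eqref{eq:scale}, evaluating at the points $\bu_\alpha$, for any $N$ or more values $\alpha\in B$, gives a subcode of codimension $c$ in a generalized Reed-Solomon code of dimension $K+c$.

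It remains to check that at least $|B|-c$ of the points $\bu_\alpha$ are distinct. Otherwise some $s\le2c+2$ values of $\alpha$ give at most $s-c-1$ distinct points. By \eqref{eq:Kbig}, $s\le K+c$. So the generalized Reed-Solomon code has rank $s$ on these positions, and the subcode has rank at least $s-c$ there. This is a contradiction.
\end{proof}

\begin{example}
Let $n=3$, $d=2$ and $q\ge11$. The curve \eqref{eq:quintic} gives $\mT_1=\{(\alpha,\alpha^3+\alpha^4,\alpha^5):\alpha\in\F_q\}$, and $\RM_q(3,2)|_{\mT_1}$ is a $[q,10,\ge q-10]$ code. Its distance is within one of the Singleton bound. The monomials $x_3$ and $x_1x_2$ both acquire degree $5$, which a Sidon substitution would forbid.
\end{example}

The assumption $n\ge3$ is needed for this method. A $d$-injective curve in $\PP^2$ must have degree $D>d$, so $dD$ is at least about $2K$.

\subsection{Construction II}

Here we start from slightly larger values of $n$ or $d$, and use the extra room to remove the kernel created by descent.

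\begin{cor}\label{cor:II}
Let $n\ge3$, $0<\eps<1$ and $K\le(1-\eps)N$, with $N$ large enough in terms of $\eps$. Let $q=p^2$ for a prime $p\ge d(240\mu/\eps)^\mu$, where $\mu=\min\{n,d\}$. In time $\poly(N,q)$ one can construct a multiset $\mT_2$ of $N$ points such that $\RM_q(n,d)|_{\mT_2}$ has dimension $K$ and, after scaling coordinates, lies in a code $C(\mP,m\Pin)$ with $m<K+\eps N$. In particular, its relative distance is at least $1-K/N-\eps$.
\end{cor}
\begin{proof}
Put $\eta=\eps/8$, and distinguish three cases.
\begin{enumerate}
\item[(a)] If $n\ge d/\eta$, let $j=\lfloor\eta n/d\rfloor\ge\eps n/(16d)$ and $(n',d')=(n+j,d)$.
\item[(b)] If $d\ge n/\eta$, let $j=\lfloor\eta d/n\rfloor\ge\eps d/(16n)$ and $(n',d')=(n,d+j)$.
\item[(c)] Otherwise, let $(n',d')=(n,d)$.
\end{enumerate}
Write $K'=K(n',d')$. The ratio $K'/K$ is at most $(1+j/n)^d$ in case (a) and $(1+j/d)^n$ in case (b). So in all cases $K'\le e^\eta K\le(1+\eps/4)K$ and $d'\le2d$.

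Take the function field of Lemma \ref{lem:modular} and a rational place $\Pin$. Apply Theorem \ref{thm:curves}(ii) to $(n',d')$, then Lemma \ref{lem:transfer}, and then Lemma \ref{lem:descent} with $e=d'$. We obtain a tuple $f$ of $n'+1$ functions in $\mL((D+2g)\Pin)$, defined over $\F_q$, with
\[d'D<K'+d'^2,\qquad u:=\dim I_{d'}(f)\le d'K'/q.\]
By \eqref{eq:Kbig}, $4d^2\le\eps N/4$ for large $N$. Since $p\ge240d/\eps$,
\[m:=d(D+2g)<K'+4d^2+60dN/p\le K+\eps N.\]

We now obtain a $d$-injective tuple of $n+1$ functions in the same space. Recall that $q\ge d^2(240\mu/\eps)^{2\mu}$.

In case (a), $\mu=d$ and $K'\le(n'+1)^d\le(2n)^d$. Hence
\[4d\,u^{1/d}\le8dn\Big(\frac{\eps}{240d}\Big)^2\le\frac{\eps n}{16d}\le j,\]
and Lemma \ref{lem:project} applies.

In case (b), $\mu=n$ and $K'/K(n,j)\le(d'/j)^n\le(32n/\eps)^n$. Hence $u<K(n,j)$. A nonzero $F\in I_d(f)$ would give a subspace $F\cdot V_{n,j}\subseteq I_{d'}(f)$ of dimension $K(n,j)$. So $f$ is $d$-injective.

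In case (c), $K\le(\max\{n,d\}+1)^\mu\le(9\mu/\eps)^\mu$. Hence $u<1$, and $f$ is $d$-injective.

Let $f$ now denote the $d$-injective tuple. Its entry $f_0$ is nonzero and has at most $m\le N-1$ zeros. So there is a set $\mP$ of $N$ rational places that avoids $\Pin$ and these zeros. Put $\mT_2=\{\bu_P:P\in\mP\}$ and use \eqref{eq:scale}.
\end{proof}

\subsection{Construction III}\label{subsec:III}

Let $n,d\ge1$ and $N\ge K$ be arbitrary. Choose positive integers $a_1,\dots,a_n\le dK^2$ that form a $d$-Sidon sequence, meaning that the $K$ sums $\sum_ki_ka_k$ with $i_k\ge0$ and $\sum_ki_k\le d$ are distinct. This can be done greedily. Each new term has to avoid the numbers $(s-s')/i$, where $s,s'$ are earlier sums and $1\le i\le d$, and fewer than $dK^2$ of these are positive. Let $\mathcal E$ be the set of the $K$ sums. They are all at most $\Delta:=d^2K^2$.

Let $p$ be the least prime greater than $\max\{N,\Delta\}$. Put $m=NK\Delta+1$ and $q=p^m$. We can construct $\F_q=\F_p(\vartheta)$ in time $\poly(p,m)$ \cite{Sho90}. Fix distinct $\alpha_1,\dots,\alpha_N\in\F_p$, and define
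\[\mT_3=\Big\{\big((1+\alpha_i\vartheta)^{a_1},\dots,(1+\alpha_i\vartheta)^{a_n}\big):\ 1\le i\le N\Big\}.\]
Let $C_0$ be the $[N,K]$ Reed-Solomon code over $\F_p$ with evaluation points $\alpha_1,\dots,\alpha_N$.

\begin{lemma}\label{lem:III}
In time $\poly(N)$ one can compute a $K\times N$ matrix $\Gamma(y)$ over $\F_p[y]$, with entries of degree at most $\Delta$, such that $\Gamma(0)$ generates $C_0$ and $\Gamma(\vartheta)$ generates $\RM_q(n,d)|_{\mT_3}$. The latter is an $[N,K,N-K+1]$ code.
\end{lemma}
\begin{proof}
For $j<K$, the binomial coefficient $\binom ej$ is a polynomial of degree exactly $j$ in $e$ over $\F_p$. The elements of $\mathcal E$ are distinct modulo $p$, so the matrix $\big(\binom ej\big)_{e\in\mathcal E,\,0\le j<K}$ is invertible. Hence the span of the polynomials $(1+z)^e$, $e\in\mathcal E$, has a basis $b_0,\dots,b_{K-1}$ with $b_j\equiv z^j\pmod{z^K}$. Put
\[\Gamma_{j,i}(y)=y^{-j}\,b_j(\alpha_iy)\in\F_p[y].\]
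Then $\Gamma_{j,i}(0)=\alpha_i^j$. The rows of $\Gamma(\vartheta)$ have the same span as the vectors $((1+\alpha_i\vartheta)^e)_i$, which are the evaluations of the monomials on $\mT_3$. Every $K\times K$ minor of $\Gamma$ is nonzero at $y=0$ and has degree at most $K\Delta<m$. It is therefore nonzero at $\vartheta$.
\end{proof}

\section{List decoding}

\subsection{List decoding of Reed-Solomon and algebraic geometry codes}

The following theorem was proved in \cite{BCPZZ26}, first for low rates and then for all rates through a reduction of Alrabiah, Goyal and Guruswami. We quote it in the form given in \cite[Theorem 1.1]{Jer26}.

\begin{lemma}\label{lem:RS}
Fix $\gamma\in(0,1)$. Let $N$ be large enough in terms of $\gamma$, let $p\ge N$ be prime, and let $1\le k\le(1-\gamma)N$. For any $[N,k]$ Reed-Solomon code over $\F_p$ and any received word, there are at most $N^{O_\gamma(1)}$ codewords that agree with the word in at least $k+\lceil\gamma N\rceil$ positions. They can be found deterministically in time $p^{O_\gamma(1)}$.
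\end{lemma}

The next lemma is the Guruswami-Sudan algorithm \cite{GS99}, with root finding as in \cite{WS01}. The list size is given by the Johnson bound.

\begin{lemma}\label{lem:AG}
Let $C(\mP,m\Pin)$ be a code of length $N$ from a function field of Lemma \ref{lem:modular}, and let $A^2\ge mN+\eps N^2$. For any received word, at most $1/\eps$ codewords agree with it in at least $A$ positions. They can be found in time $\poly(N,q)$.
\end{lemma}

\subsection{List decoding $\RM_q(n,d)|_{\mT_1}$ and $\RM_q(n,d)|_{\mT_2}$}

Let $\eps$, $N$ and $R$ be as in Theorem \ref{thm:main}. For $n\ge3$ and large $N$, \eqref{eq:Kbig} gives $d^2\le\eps N/3$. In particular $N\ge K+d^2$, as Corollary \ref{cor:I} requires.

\begin{theorem}\label{thm:dec12}
For prime $q$, the code $\RM_q(n,d)|_{\mT_1}$ is $(1-R-\eps,N^{O_\eps(1)})$-list decodable in time $q^{O_\eps(1)}$. The code $\RM_q(n,d)|_{\mT_2}$ is $(1-\sqrt{R+2\eps},1/\eps)$-list decodable in time $\poly(N,q)$.
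\end{theorem}
\begin{proof}
In each case we undo the scaling in \eqref{eq:scale}, list decode the larger code, and keep the words that lie in the subcode. For $\mT_1$, the Reed-Solomon code has dimension $k\le K+\eps N/3$. We use Lemma \ref{lem:RS} with $\gamma=\eps/3$, noting that $k+\lceil\gamma N\rceil\le K+\eps N$. For $\mT_2$, we have $m<(R+\eps)N$, and we use Lemma \ref{lem:AG} with $A=N\sqrt{R+2\eps}$.
\end{proof}

\subsection{List decoding $\RM_q(n,d)|_{\mT_3}$}

This code is not given as a subcode of a Reed-Solomon code, so it needs a different argument. We first lift the received word from $\F_q$ to $\F_p[y]$, and then decode repeatedly modulo $y$. The second step resembles the decoding of codes over local rings \cite{GV98}. We bound the branching by a tree argument in the spirit of \cite{GGR11}.

\begin{theorem}\label{thm:dec3}
The code $\RM_q(n,d)|_{\mT_3}$ is $(1-R-\eps,N^{O_\eps(1)})$-list decodable in time $N^{O_\eps(1)}$.
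\end{theorem}
\begin{proof}
We use the notation of Section \ref{subsec:III}. Let $w\in\F_q^N$ be the received word, and put $A=K+\lceil\eps N\rceil$. Call a set $S$ of at least $A$ positions {\em consistent} if $w$ agrees with a codeword on $S$. That codeword is then unique. It suffices to find a family of consistent sets such that every consistent set lies in one of them.

\smallskip
\noindent{\em Lifting the received word.}
Find $\beta\in\F_q^*$ such that, for every $i$, we have $\beta w_i=Z_i(\vartheta)$ with $Z_i\in\F_p[y]$ of degree less than $m-K\Delta$. This is possible because it imposes $NK\Delta<m$ homogeneous $\F_p$-linear conditions on $\beta$. Append the row $Z=(Z_1,\dots,Z_N)$ to $\Gamma$. Every $(K+1)\times(K+1)$ minor of the resulting matrix has degree less than $m$, so it vanishes at $\vartheta$ only if it is the zero polynomial. Therefore $S$ is consistent if and only if $Z|_S$ lies in the row space of $\Gamma|_S$ over $\F_p(y)$.

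\smallskip
\noindent{\em Branching.}
We build a tree of sets of at least $A$ positions, with root $\{1,\dots,N\}$. A consistent set has no children. Let $T$ be a node that is not consistent. Subtract from $Z|_T$ the vector in the row space of $\Gamma|_T$ that agrees with it on the first $K$ positions of $T$. The difference is nonzero. Multiply it by a power of $y$ so that the result $Z'$ has no pole at $y=0$ and $Z'(0)\ne0$.

For each $c\in C_0$ that agrees with $Z'(0)$ in at least $A$ positions of $T$, make the set of all these positions a child of $T$. To find the children, extend $Z'(0)$ by zeros and use Lemma \ref{lem:RS}. There are at most $L=N^{O_\eps(1)}$ of them. The vector $Z'(0)$ is nonzero and has $K$ zero entries, so it is not the restriction of a word of $C_0$. Hence every child is a proper subset of $T$.

Every consistent set $S\subseteq T$ lies in a child of $T$. Indeed, $Z'|_S=v\,\Gamma|_S$ for some $v\in\F_p(y)^K$. The $K\times K$ minors of $\Gamma$ are nonzero at $y=0$, so by Cramer's rule $v$ has no pole there. Thus $Z'(0)$ agrees on $S$ with $v(0)\Gamma(0)\in C_0$. It follows that every consistent set lies in a consistent node of the tree.

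\smallskip
\noindent{\em The size of the tree.}
Put $\nu(T)=|T|-K+1$, so that $\eps N\le\nu(T)\le N$ at every node. Distinct children $T',T''$ of $T$ come from distinct words of $C_0$. So $|T'\cap T''|\le K-1$, which gives
\[\nu(T')+\nu(T'')\le\nu(T).\]
Call a child $T'$ {\em light} if $\nu(T')\le\nu(T)/2$. Each node has at most one child that is not light, and a path from the root takes at most $\log_2(1/\eps)$ light steps. A node is determined by its depth, which is at most $N$, together with the places and the choices of the light steps on its path. So the tree has at most $(N+1)(NL+1)^{\log_2(1/\eps)}$ nodes.

Each node costs one call to Lemma \ref{lem:RS}, with $p=\poly(N)$, and linear algebra on submatrices of $\Gamma$ and $Z$, whose entries have degree $\poly(N)$. We output the codeword of each consistent node.
\end{proof}

Theorem \ref{thm:main} follows from Corollaries \ref{cor:I} and \ref{cor:II}, Lemma \ref{lem:III}, and Theorems \ref{thm:dec12} and \ref{thm:dec3}.

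\end{document}
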